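\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oM}[1]{\overline{\mathcal{M}(#1)}}
\newcommand{\oD}[1]{\overline{\mathcal{D}(#1)}}
\newcommand{\oA}[1]{\overline{\mathcal{A}(#1)}}
\newcommand{\oW}[1]{\overline{\mathcal{W}(#1)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Moduli Spaces and CW Structures for Arbitrary Metrics]
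{Morse Moduli Spaces and CW Structures on Hilbert Manifolds with Arbitrary Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper shows that the spaces of broken negative gradient flow lines on a Hilbert manifold are canonically manifolds with corners, for every metric satisfying transversality. It covers smooth Morse-Bott functions, and Morse functions of class $C^{2}$ or higher with no loss of derivatives. Compactness, orientation formulas and CW structures are then obtained without any normal form at the critical points.
\end{abstract}
\maketitle

%--------------------------------------------------------------------
\section{Introduction}
Morse theory studies a manifold through the negative gradient flow of a function. It has been available on Hilbert manifolds since the work of Palais and Smale (see \cite{palais1}), and the spaces of broken flow lines have been among its central objects since the work of Floer. These spaces are commonly said to be manifolds with corners. Most detailed proofs, however, assume that the metric is \emph{locally trivial}: near each critical point it is the Euclidean metric of a Morse chart. This forces the curvature to vanish there and the spectrum of the Hessian to lie in $\{\pm1\}$, so it rarely holds for a metric given in advance. The purpose of this paper is to remove this assumption.
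\medskip

Our starting point is Qin's paper \cite{qin1}. It treats the \emph{CF case}, in which the Hilbert manifold is complete, the Morse function satisfies Condition (C), and all indices are finite. Let $\oM{p,q}$, $\oD{p}$ and $\oW{p,q}$ be the compactifications of the moduli space, of the descending manifold, and of the intersection of a descending with an ascending manifold. Assuming transversality and local triviality, Qin proves that these are smooth manifolds with faces and that their evaluation maps are smooth. He also proves that $\oD{p}$ is a disk and that the descending manifolds form a CW complex. (For $\oD{p}$ the function is assumed to be bounded below.) After \cite[thm.\ 3.5]{qin1} he asks whether such smooth structures exist for a general metric.

We answer this question affirmatively, and in a wider setting than the one in which it was asked. The following is a summary of the results, which are stated in Section \ref{section_main}.

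Theorem \ref{manifold} gives the three spaces a canonical structure of manifolds with faces. It is compatible with the strata, the evaluation maps and the concatenation of flow lines. The only hypotheses are nondegeneracy and transversality; completeness, Condition (C) and finite indices are not needed. The function may be a smooth Morse-Bott function. It may also be a Morse function whose gradient is only $C^{m}$, $m \geq 1$, and the structure is then $C^{m}$.

Earlier results for general metrics are finite dimensional. Qin \cite{qin2} and Wehrheim \cite{wehrheim} transport the structure from a locally trivial flow by a topological equivalence. The resulting structure depends on a choice, and the evaluation maps are only known to be continuous. Indeed, \cite[example 3.1]{qin1} shows that evaluation at regular levels need not map $\oM{p,q}$ onto a $C^{1}$ submanifold, and \cite[sec.\ 1]{wehrheim} remarks that, for this reason, one does not expect a natural smooth structure. We show that evaluation does become an embedding once the reciprocals of the travel times between the levels are recorded too. The coordinate $1/T$ is taken from gluing theory for holomorphic curves; see Subsection \ref{subsection_literature} for this and for the other sources of our method. Example \ref{flat} shows that evaluation alone may have to be infinitely degenerate at the boundary, whichever smooth structure is used.

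For Morse-Bott functions on closed manifolds, the corner structure is asserted in \cite{austin_braam}, and constructed under a normal form assumption in \cite{zhou} and \cite{bonciocat}. Joyce \cite[sec.\ 6.2.2]{joyce} points out the lack of a construction of a canonical smooth structure for general metrics, and proposes his manifolds with analytic corners as the natural framework. Theorem \ref{manifold} supplies the ordinary corners, and Corollary \ref{a_corners} the analytic ones.

Theorem \ref{compactness} proves compactness in the CF case, and Theorem \ref{orientation} extends the orientation formulas of \cite{qin1} to all metrics.

Finally, we consider CW structures. On a closed manifold, the descending manifolds of a general metric with transversality are known to form a CW decomposition (see \cite{qin2}, and \cite{abbondandolo_majer}, which also surveys the history). On Hilbert manifolds, the only such result we know is that of \cite{qin1} for locally trivial metrics. Theorems \ref{disk} and \ref{CW} prove it for every $C^{1}$ metric and $C^{2}$ Morse function in the CF case with transversality and a lower bound. They also show that the complex is a strong deformation retract of the sublevel set, although $f$ need not be proper. We do not revisit the elementary expansions of \cite[thm.\ 3.8]{qin1}, which concern proper functions only, and we do not treat Morse-Bott functions of finite regularity.

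The outline of this paper is as follows. Section \ref{section_preliminaries} fixes definitions and notation. Section \ref{section_main} states the results. The remaining sections prove them, and two elementary arguments are left to the Appendix.

%--------------------------------------------------------------------
\section{Preliminaries}\label{section_preliminaries}
Let $1 \leq m \leq \infty$. Throughout, $M$ is a metrizable smooth Hilbert manifold with a Riemannian metric of class $C^{m}$, and $f$ is a function of class $C^{m+1}$. Then $X = -\nabla f$ and its local flow $\phi_{t}$ are $C^{m}$. We always assume that
\begin{center}
\emph{either $f$ is Morse, or $m = \infty$ and $f$ is Morse-Bott.}
\end{center}
Morse-Bott means that the critical set is a submanifold and that, at each critical point $z$, the Hessian is invertible on the orthogonal complement of its tangent space $V_{0}$. Thus $T_{z}M = V_{-} \times V_{+} \times V_{0}$, where $V_{-}$ and $V_{+}$ are the negative and positive spectral spaces. The index is $\dim V_{-}$. The Morse case is the case $V_{0} = 0$. The letters $S$, $S'$, $S_{i}$ and $R$ denote connected components of the critical set. In the Morse case we also write $p$, $q$ and $r$. Put $M^{a} = f^{-1}((-\infty,a])$.

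For a critical point $z$, let $\cD(z)$ and $\cA(z)$ be the sets of points whose flow lines tend to $z$ as $t \to -\infty$ and $t \to +\infty$ respectively. Let $\cD(S)$ and $\cA(S)$ be their unions over $z \in S$. These are $C^{m}$ submanifolds, and the limit maps $\pi_{-}: \cD(S) \to S$ and $\pi_{+}: \cA(S) \to S$ are $C^{m}$ submersions. (This is classical, and is also contained in Proposition \ref{flow_relation}.) Put $\cW(S,S') = \cD(S) \cap \cA(S')$, so that $\cW(S,S) = S$. For $S \neq S'$, the orbit space $\cM(S,S') = \cW(S,S')/\R$ is identified with $\cW(S,S') \cap f^{-1}(a)$ for any $a \in (f(S'),f(S))$.

A \emph{critical sequence} is a sequence $I = (S_{0}, \dots, S_{k})$, $k \geq 0$, with $f(S_{0}) > \cdots > f(S_{k})$. Its head is $S_{0}$ and its tail is $S_{k}$. Taking fiber products over $\pi_{\pm}$, define
\begin{gather*}
\cM_{I} = \cM(S_{0},S_{1}) \times_{S_{1}} \cdots \times_{S_{k-1}} \cM(S_{k-1},S_{k}), \\
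\cD_{I} = \cM_{I} \times_{S_{k}} \cD(S_{k}), \qquad \cA_{I} = \cA(S_{0}) \times_{S_{0}} \cM_{I},
\end{gather*}
where $\cM_{I} = S_{0}$ if $k=0$. The evaluation maps $e: \cD_{I} \to M$ and $e: \cA_{I} \to M$ are the projections to $\cD(S_{k})$ and $\cA(S_{0})$.

\begin{definition}\label{transversality}
We say that $X$ satisfies transversality if the following hold.

(1). $\cD(S)$ and $\cA(S')$ are transversal for all $S$ and $S'$.

(2). For every critical sequence, the map $\prod_{i=1}^{k} \cM(S_{i-1},S_{i}) \to \prod_{i=1}^{k-1} (S_{i} \times S_{i})$ given by $\pi_{\pm}$ is transversal to the product of the diagonals.
\end{definition}

Then $\cM_{I}$, $\cD_{I}$ and $\cA_{I}$ are $C^{m}$ manifolds. Condition (2) is vacuous for Morse functions. It also holds under the condition of \cite{austin_braam} that each $\cD(z)$ be transversal to each $\cA(S')$, since the maps $\pi_{-}: \cM(S,S') \to S$ are then submersions. Conditions of this weaker kind appear in \cite{zhou} and \cite{bonciocat}. Define
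\begin{gather*}
\oM{S,S'} = \bigsqcup_{I} \cM_{I} \quad (S \neq S'), \qquad \oD{S} = \bigsqcup_{I} \cD_{I}, \qquad \oA{S'} = \bigsqcup_{I} \cA_{I}, \\
\oW{S,S'} = \oD{S} \times_{M} \oA{S'}.
\end{gather*}
The unions are over the sequences with head $S$ and tail $S'$, with head $S$, and with tail $S'$ respectively. The last fiber product is taken over $e$. In the Morse case these are the spaces of \cite{qin1}.

An element $\Gamma = (\gamma_{1}, \dots, \gamma_{k}, y)$ of $\cD_{I}$ is a generalized flow line from a point $\pi_{-}(\Gamma) \in S_{0}$ to $y = e(\Gamma)$. Its \emph{breaks} are the $k$ critical points $\gamma_{i}(+\infty)$. The last of them may equal $y$. The same language applies to $\cA_{I}$. The breaks of $\Gamma \in \cM_{I}$ are its $k-1$ intermediate critical points, and its ends are $\pi_{\pm}(\Gamma)$. The number of breaks of an element of $\oW{S,S'}$ is the sum of those of its two factors. We write $\Gamma(a)$ for the unique point of $\Gamma$ at level $a$.

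\begin{definition}\label{subdivision}
A subdivision of $\Gamma \in \oD{S}$ is a sequence $\ba = (a_{1} > \cdots > a_{l})$, $l \geq 0$, in $(f(e(\Gamma)), f(S))$ with the following properties. Put $x_{j} = \Gamma(a_{j})$ and $x_{l+1} = e(\Gamma)$. The points $\Gamma(a_{j})$ are not critical. All breaks lie below the level $a_{1}$, and there is none if $l=0$. There is at most one break between $x_{j}$ and $x_{j+1}$.

A subdivision of $\Gamma \in \oM{S,S'}$ is a sequence $\ba = (a_{1} > \cdots > a_{l+1})$ in $(f(S'),f(S))$ such that the points $x_{j} = \Gamma(a_{j})$ are not critical, all breaks lie between $x_{1}$ and $x_{l+1}$, and at most one lies between $x_{j}$ and $x_{j+1}$.
\end{definition}

Every element has a subdivision. In both cases, let $T_{j} \in (0,\infty]$ be the travel time from $x_{j}$ to $x_{j+1}$, which is $\infty$ exactly when there is a break between them. Let $U_{\ba}$ be the set of elements of which $\ba$ is a subdivision. Define
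\begin{equation}\label{E_a}
E_{\ba}: U_{\ba} \longrightarrow M^{l+1} \times [0,\infty)^{l}, \qquad E_{\ba}(\Gamma) = \Big( x_{1}, \dots, x_{l+1}, \frac{1}{T_{1}}, \dots, \frac{1}{T_{l}} \Big).
\end{equation}
Here $M^{l+1}$ is a Cartesian power. The corresponding notions for $\oA{S'}$ are obtained by replacing $f$ by $-f$.

Our manifolds with corners are Hausdorff and are modeled on open subsets of $[0,\infty)^{k} \times H$, where $H$ is a Hilbert space. We write $(\rho, y)$ for the coordinates. A map on such a set is $C^{m}$ if it is continuous and its derivatives of order at most $m$ extend continuously from the interior. The \emph{$k$-stratum} $\partial^{k}N$ of $N$ consists of the points at which exactly $k$ of the $\rho_{i}$ vanish. We call $N$ a \emph{manifold with faces} if each point of $\partial^{k}N$ lies in the closures of $k$ different components of $\partial^{1}N$. Our atlases will have the following additional property.

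\begin{definition}\label{tame}
A function $h(\rho,y)$ with values in a Hilbert space is tame if it is $C^{m}$ and, near each point with $\rho_{i}=0$, we have $\| \partial h / \partial \rho_{i} \| \leq C e^{-\beta/\rho_{i}}$ for some $C, \beta > 0$.

A continuous map $(\rho,y) \mapsto (\rho',y')$ is tame if the following holds near each point $o$. The component $y'$, and each $\rho'_{j}$ which is nonzero at $o$, are tame functions. Each other $\rho'_{j}$ satisfies $1/\rho'_{j} = 1/\rho_{i} + h$ for some $i$ with $\rho_{i}(o)=0$ and some tame function $h$.
\end{definition}

Since $\rho'_{j} = \rho_{i}/(1+\rho_{i}h)$, tame maps are $C^{m}$. They are closed under composition (see the Appendix). A \emph{tame manifold} is a manifold with corners together with a maximal atlas whose transition maps are tame. Examples are $[0,\infty)$, all $C^{m}$ manifolds without boundary, and products of these. A \emph{tame submanifold} is a subset given near each of its points by $y_{2}=0$ in some chart $(\rho,y_{1},y_{2})$. It is a tame manifold, its strata are its intersections with the ambient strata, and a map into it is tame if and only if it is tame as a map into the ambient manifold. A tame submanifold of a tame submanifold is a tame submanifold. The proof of the following lemma is in the Appendix.

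\begin{lemma}\label{cut}
(1). Let $F: N \to L$ be tame and let $L' \subseteq L$ be a tame submanifold. Suppose that, at each point of $F^{-1}(L')$, the map induced by $F$ between the strata of $N$ and $L$ is transversal to the stratum of $L'$. Then $F^{-1}(L')$ is a tame submanifold of $N$.

(2). Let $h(\rho,y)$ be a tame function such that $\partial_{y}h(0,0)$ is injective with closed range. Then $(\rho,y) \mapsto (\rho,h(\rho,y))$ maps a neighborhood of $(0,0)$ isomorphically onto a tame submanifold.
\end{lemma}

\begin{definition}\label{CF}
We call $(M,f)$ a CF pair if the metric is complete, all indices are finite, and Condition (C) holds: every sequence on which $f$ is bounded and $\|\nabla f\| \to 0$ has a convergent subsequence.
\end{definition}

For Morse functions this is equivalent to the definition in \cite{qin1}. We shall use two standard consequences (compare \cite{palais1}). Firstly, each $f^{-1}([a,b])$ contains finitely many critical components, and they are compact, hence finite dimensional. Secondly, a forward flow line on which $f$ is bounded below exists for all $t \geq 0$ and has a critical cluster point.

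%--------------------------------------------------------------------
\section{Main Results}\label{section_main}
All theorems assume transversality. None of them assumes anything about the form of the metric near the critical set.

\subsection{Manifold Structures}

\begin{theorem}[Manifold Structure]\label{manifold}
Suppose $X$ satisfies transversality. Then $\oM{S,S'}$, $\oD{S}$, $\oA{S'}$ and $\oW{S,S'}$ have unique structures of tame manifolds with the following properties.

(1). Each is a $C^{m}$ manifold with faces, and its $k$-stratum consists of the elements with exactly $k$ breaks.

(2). The structures induced on $\cM_{I}$, $\cD_{I}$, $\cA_{J}$ and $\cD_{I} \times_{M} \cA_{J}$ are their own $C^{m}$ structures.

(3). Each $U_{\ba}$ is open, and $E_{\ba}$ is an isomorphism onto a tame submanifold. The space $\oW{S,S'}$ is a tame submanifold of $\oD{S} \times \oA{S'}$. The maps $e$ and $\pi_{\pm}$ are tame, and in particular $C^{m}$.

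(4). The fiber products below are transversal on all strata, and the concatenation maps
\begin{align*}
\oM{S,R} \times_{R} \oM{R,S'} &\longrightarrow \oM{S,S'}, &
\oM{S,R} \times_{R} \oD{R} &\longrightarrow \oD{S}, \\
\oM{S,R} \times_{R} \oW{R,S'} &\longrightarrow \oW{S,S'}, &
\oW{S,R} \times_{R} \oM{R,S'} &\longrightarrow \oW{S,S'}
\end{align*}
are isomorphisms onto closed faces. In particular, they are $C^{m}$ embeddings.
\end{theorem}

Here a closed face means a closed subset which is given by one equation $\rho_{i}=0$ near each of its points.

\begin{corollary}[Analytic Corners]\label{a_corners}
Suppose in addition that $m = \infty$ and $(M,f)$ is a CF pair. In the charts of $\oM{S,S'}$, $\oD{S}$ and $\oW{S,S'}$, replace each $\rho_{i}$ by $t_{i} = e^{-1/\rho_{i}}$. Then the transition maps locally have the form $t'_{j} = t_{i} e^{-h_{j}}$, $y' = h$. All iterated derivatives of $h$ and $h_{j}$ by the operators $t_{i}\partial_{t_{i}}$ and $\partial_{y}$ are continuous, and differ from their values at $t_{i}=0$ by $O(t_{i}^{\beta})$, with $\beta > 0$ independent of the order. The same holds for $e$ and $\pi_{\pm}$. Thus these spaces are canonically manifolds with a-corners, and $e$ and $\pi_{\pm}$ are a-smooth, in the sense of \cite[sec.\ 3]{joyce}.
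\end{corollary}

Suppose $(M,f)$ is a CF pair, and choose one regular value between any two consecutive critical values in $[f(S'),f(S)]$. This is a subdivision of every element of $\oM{S,S'}$. Hence the map $E = (x_{1}, \dots, x_{l+1})$ is $C^{m}$ and injective, and $(E, 1/T_{1}, \dots, 1/T_{l})$ is a global embedding. In \cite[thm.\ 3.3]{qin1}, where the metric is locally trivial and the boundary coordinates are different, $E$ itself is an embedding. By \cite[example 3.1]{qin1} this is impossible in general. In our structure, all derivatives of $E$ in a boundary coordinate $\rho_{i}$ vanish at $\rho_{i}=0$. The next example shows that even this cannot be avoided.

\begin{example}[Flatness]\label{flat}
Let $f = \cos\theta_{1} + \sqrt{2}\cos\theta_{2}$ on the flat torus, with maximum $p$ and minimum $q$. For every $C^{\infty}$ structure on the topological manifold $\oM{p,q}$ which makes $E$ smooth, there is a boundary point at which all derivatives of $E$ vanish.
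\end{example}

\subsection{Compactness}

\begin{theorem}[Compactness]\label{compactness}
Let $(M,f)$ be a CF pair satisfying transversality. Then $\oM{S,S'}$ and $\oW{S,S'}$ are compact, and $f \circ e: \oD{S} \to \R$ is proper. In particular, $\oD{S}$ is compact if $f$ is bounded below.
\end{theorem}

For smooth Morse functions, the convergence of flow lines to broken ones is already proved for all metrics in \cite[thm.\ 3.1 and 3.2]{qin1}. We give a short proof adapted to our setting.

\subsection{Orientation}
Suppose $f$ is Morse with finite indices, and orient each $\cD(p)$ arbitrarily. We use the conventions of \cite{qin1}, which are recalled in Section \ref{section_orientation}. Write $p \succ r$ if there is a nonconstant flow line from $p$ to $r$, and $p \succeq r$ if $p \succ r$ or $p=r$.

\begin{theorem}[Orientation Formulas]\label{orientation}
Suppose $X$ satisfies transversality. With boundary orientations on the left and product orientations on the right, we have

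(1). $\displaystyle \partial^{1}\oM{p,q} = \bigsqcup_{p \succ r \succ q} (-1)^{\ind(p)-\ind(r)} \cM(p,r) \times \cM(r,q)$;

(2). $\displaystyle \partial^{1}\oD{p} = \bigsqcup_{p \succ r} \cM(p,r) \times \cD(r)$;

(3). $\displaystyle \partial^{1}\oW{p,q} = \bigsqcup_{p \succeq r \succ q} (-1)^{\ind(p)-\ind(r)+1} \cW(p,r) \times \cM(r,q) \sqcup \bigsqcup_{p \succ r \succeq q} \cM(p,r) \times \cW(r,q)$.
\end{theorem}

\subsection{CW Structure}

\begin{theorem}[Topology of $\oD{S}$]\label{disk}
Let $(M,f)$ be a CF pair satisfying transversality, with $f$ bounded below. Then $(\oD{S}, \partial\oD{S})$ is homeomorphic to the pair formed by the closed disk bundle and the sphere bundle of the negative bundle of $S$. More precisely, the complement of a suitable open collar of $\partial\oD{S}$ is a $C^{m}$ submanifold diffeomorphic to this disk bundle. In particular, in the Morse case $\oD{p}$ is a closed disk of dimension $\ind(p)$.
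\end{theorem}

\begin{theorem}[CW Structure]\label{CW}
Under the assumptions of Theorem \ref{disk}, let $f$ be Morse and let $a$ be a regular value.

(1). $K^{a} = \bigsqcup_{f(p) \leq a} \cD(p)$ is a finite CW complex with the $C^{m}$ characteristic maps $e: \oD{p} \to K^{a}$.

(2). Its cellular boundary operator is
\[
\partial [\oD{p}] = \sum_{\ind(q) = \ind(p)-1} \#\cM(p,q) \, [\oD{q}],
\]
where $\#$ counts points with their signs.

(3). $K^{a}$ is a strong deformation retract of $M^{a}$. The union of all $K^{a}$, with the weak topology, is a CW complex whose inclusion in $M$ is a homotopy equivalence.
\end{theorem}

%--------------------------------------------------------------------
\section{Manifold Structure}

\subsection{A Remark on the Literature}\label{subsection_literature}
We describe long flow lines near a critical point by the boundary value problem of Shilnikov \cite{shilnikov}. In finite dimensions, exponential estimates for its solutions and their derivatives are due to Shilnikov and Deng \cite{deng}; see \cite{schecter} for versions with center directions. Minervini \cite{minervini} used this problem to remove local triviality from the approach to Morse theory by currents, and Frauenfelder and Weber \cite{frauenfelder_weber} study local gluing for non-Euclidean metrics. We need the estimates in Hilbert spaces and without loss of derivatives, so we prove them in full.

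The observation that exponential estimates give smoothness in the coordinate $1/T$ is used by Fukaya, Oh, Ohta and Ono \cite{fooo}. Large \cite{large} and Porcelli and Smith \cite{porcelli_smith} apply it to Floer moduli spaces. Their method indicates what to expect for $\oM{p,q}$ when $f$ is a smooth Morse function on a closed manifold, and we claim no credit for that idea. Cutting the global spaces out of products of local ones follows \cite{burghelea_haller} and \cite{qin1}. Recording travel times follows \cite{wehrheim}.

\subsection{Preparation Lemmas}\label{subsection_local}
Transversality is not used in this subsection. Fix a critical point $z_{0}$. Choose a smooth chart centered at $z_{0}$ with values in $T_{z_{0}}M = V_{-} \times V_{+} \times V_{0}$, whose derivative at $z_{0}$ is the identity and in which the critical set is $V_{0}$. Write $u = (u_{-},u_{+},u_{0})$ and $w = (u_{-},u_{+})$, and let $|\cdot|$ be the maximum of the norms of the components. Then
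\[
X(u) = (A_{-}u_{-}, -A_{+}u_{+}, 0) + g(u), \qquad g(0,0,u_{0}) = 0, \qquad Dg(0) = 0,
\]
where $A_{\pm}$ are bounded self-adjoint operators with $A_{\pm} \geq 2\alpha > 0$. Choose $\delta > 0$ so small that $\{|u| \leq 8\delta\}$ lies in the chart, is closed in $M$, carries a metric uniformly equivalent to $|\cdot|$, and satisfies
\begin{equation}\label{small}
\|D_{w}g\| \leq \epsilon, \qquad \|D_{u_{0}}g\| \leq C_{1}|w|, \qquad \epsilon + 8C_{1}\delta \leq \alpha/16.
\end{equation}
The second inequality is vacuous in the Morse case, and otherwise follows from a bound on $D^{2}g$. In particular, $|g(u)| \leq \epsilon|w|$. Put
\[
\mathbb{B} = \{|u| \leq \delta\}, \qquad \mathbb{V} = \{ v = (\xi,\eta,\zeta) \in V_{-} \times V_{+} \times V_{0} \mid |v| < 2\delta \}.
\]

The \emph{data} of a flow line $u$ on $[0,T]$ are $v = (u_{-}(T), u_{+}(0), u_{0}(T/2))$. A curve $u$ is a flow line with data $v$ if and only if
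\begin{equation}\label{integral}
u = \ell v + G(g \circ u),
\end{equation}
where $(\ell v)(t) = (e^{-(T-t)A_{-}}\xi, e^{-tA_{+}}\eta, \zeta)$ and
\[
(Gh)(t) = \Big( -\int_{t}^{T} e^{-(s-t)A_{-}}h_{-}(s)\,ds, \int_{0}^{t} e^{-(t-s)A_{+}}h_{+}(s)\,ds, \int_{T/2}^{t} h_{0}(s)\,ds \Big).
\]

We use three pairs $(\omega,\omega')$ of weights on $[0,T]$:
\begin{align*}
\sigma(t) &= e^{-\alpha t} + e^{-\alpha(T-t)}, & \sigma'(t) &= 1, \\
\omega_{\xi}(t) &= e^{-\alpha(T-t)} + e^{-\alpha T/2}e^{-\alpha t}, & \omega'_{\xi}(t) &= e^{-\alpha(T - \max(t,T/2))}, \\
\omega_{\eta}(t) &= \omega_{\xi}(T-t), & \omega'_{\eta}(t) &= \omega'_{\xi}(T-t).
\end{align*}
(The primes are not derivatives.) Considering $t \leq T/2$ and $t \geq T/2$ separately, we see that each pair satisfies
\begin{equation}\label{weights}
\omega(s) \leq e^{\alpha|t-s|}\omega(t), \qquad \Big| \int_{T/2}^{t} \omega \Big| \leq \frac{2}{\alpha}\omega'(t), \qquad \sigma\omega' \leq 2\omega.
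\end{equation}
For continuous curves $U = (U_{w},U_{0})$ and $h$, put
\[
\|U\|_{\omega} = \sup_{t} \max\Big( \frac{|U_{w}(t)|}{\omega(t)}, \frac{|U_{0}(t)|}{\omega'(t)} \Big), \qquad [h]_{\omega} = \sup_{t} \frac{|h(t)|}{\omega(t)}.
\]
The first two inequalities in (\ref{weights}) give $\|Gh\|_{\omega} \leq \frac{2}{\alpha}[h]_{\omega}$. If $\|u\|_{\sigma} \leq 4\delta$, then $|u| \leq 8\delta$ and $|w| \leq 4\delta\sigma$. The third inequality and (\ref{small}) then give $[Dg(u)U]_{\omega} \leq (\epsilon + 8C_{1}\delta)\|U\|_{\omega}$. Thus, for all three pairs and all $T$,
\begin{equation}\label{contraction}
\|G(Dg(u)U)\|_{\omega} \leq \tfrac{1}{8}\|U\|_{\omega} \qquad \text{if } \|u\|_{\sigma} \leq 4\delta.
\end{equation}

\begin{lemma}\label{bvp}
(1). For $T > 0$ and $v \in \mathbb{V}$ there is a unique flow line $u = u(\cdot\,;T,v)$ with data $v$ and $\|u\|_{\sigma} \leq 4\delta$. It is $C^{m}$ in $(T,v)$, and
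\begin{equation}\label{bvp_estimates}
\|u\|_{\sigma} \leq \tfrac{8}{7}|v|, \qquad |u_{0}(t)-u_{0}(s)| \leq \tfrac{1}{7}|v|, \qquad |u(t)-(0,0,\zeta)| \leq C\sigma(t).
\end{equation}

(2). Every flow line $[0,T] \to \mathbb{B}$ is of this form, with $|v| \leq \delta$.

(3). There is $c > 0$ with the following property. If a flow line, followed forward or backward from a point with $|u| \leq \delta/2$, reaches $\partial\mathbb{B}$, then at the first such moment $|w| = \delta$ and $f$ has changed by at least $c$.
\end{lemma}
\begin{proof}
(1). We have $\|\ell v\|_{\sigma} \leq |v|$. By (\ref{contraction}), the right side of (\ref{integral}) is a $\frac{1}{8}$-contraction of the ball $\|u\|_{\sigma} \leq 4\delta$ into itself. This gives existence, uniqueness and the first estimate. The others follow from $|\dot{u}_{0}| \leq \epsilon\sigma\|u\|_{\sigma}$, $\int_{0}^{T}\sigma \leq 2/\alpha$ and $|\int_{T/2}^{t}\sigma| \leq 2\sigma(t)/\alpha$. After the substitution $t = Ts$, equation (\ref{integral}) is a $C^{m}$ equation in $(T,v,u)$ with $u$ a continuous curve on $[0,1]$. The Implicit Function Theorem applies by (\ref{contraction}).

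(2). Such a flow line satisfies (\ref{integral}) with $|v| \leq \delta$, and $[g \circ u]_{\sigma} \leq \epsilon\|u\|_{\sigma}$. So $\|u\|_{\sigma} \leq \delta + \frac{1}{8}\|u\|_{\sigma}$, and hence $\|u\|_{\sigma} \leq 4\delta$.

(3). By (1) and (2), $u_{0}$ has moved by at most $\delta/7$ at that moment, so $|w| = \delta$. The flow line has therefore traveled a distance at least $\delta/2$ in the part of $\mathbb{B}$ where $|w| \geq \delta/2$. There $|X| \geq (2\alpha-\epsilon)|w| \geq \alpha\delta/2$. Since $Xf = -\|X\|^{2}$, the claim follows.
\end{proof}

Denote the end points by $P(T,v) = u(0;T,v)$ and $Q(T,v) = u(T;T,v)$. The next lemma is the analytic core of this paper.

\begin{lemma}\label{end_points}
As functions of $(\rho,v)$ with $\rho = 1/T$, the maps $P$ and $Q$ extend to tame functions on $[0,\infty) \times \mathbb{V}$. Their values at $\rho=0$ have the form $P_{\infty}(\eta,\zeta)$ and $Q_{\infty}(\xi,\zeta)$. The derivatives of these two maps at $0$ are $(\eta,\zeta) \mapsto (0,\eta,\zeta)$ and $(\xi,\zeta) \mapsto (\xi,0,\zeta)$.
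\end{lemma}
\begin{proof}
Put $\vartheta = e^{-\alpha T/2}$ and $\mu(T,v) = w(T/2;T,v)$. The numbers $\omega_{\xi}(0)$, $\omega'_{\xi}(0)$, $\omega_{\eta}(T)$, $\omega'_{\eta}(T)$ and $\sigma(T/2)$ are at most $2\vartheta$. Derivatives in $v$ are evaluated on unit vectors, and all estimates are uniform in these vectors.

\emph{Step 1: first derivatives.} We have $\|\ell(\xi,0,0)\|_{\omega_{\xi}} \leq |\xi|$ and $\|\ell(0,\eta,0)\|_{\omega_{\eta}} \leq |\eta|$. Differentiating (\ref{integral}) and using (\ref{contraction}), we get
\[
\|\partial_{v}u\|_{\sigma} \leq 2, \qquad \|\partial_{\xi}u\|_{\omega_{\xi}} \leq 2, \qquad \|\partial_{\eta}u\|_{\omega_{\eta}} \leq 2.
\]
So $\partial_{v}P$ and $\partial_{v}Q$ are bounded, while $\partial_{\xi}P$, $\partial_{\eta}Q$ and $\mu$ are $O(\vartheta)$.

For small $|s|$, consider the same flow line on $[0,T+s]$. By uniqueness, it is the solution with data $(u_{-}(T+s), \eta, u_{0}(\frac{T+s}{2}))$, and its initial point is still $P$. Likewise, on $[-s,T]$ it has data $(\xi, u_{+}(-s), u_{0}(\frac{T-s}{2}))$ and terminal point $Q$. Differentiating at $s=0$ gives
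\begin{equation}\label{time}
\begin{aligned}
\partial_{T}P &= -\partial_{\xi}P \cdot X_{-}(Q) - \tfrac{1}{2}\partial_{\zeta}P \cdot X_{0}(\mu,\zeta), \\
\partial_{T}Q &= \partial_{\eta}Q \cdot X_{+}(P) + \tfrac{1}{2}\partial_{\zeta}Q \cdot X_{0}(\mu,\zeta), \\
\partial_{T}\mu &= \tfrac{1}{2}X_{w}(\mu,\zeta) - \partial_{\xi}\mu \cdot X_{-}(Q) - \tfrac{1}{2}\partial_{\zeta}\mu \cdot X_{0}(\mu,\zeta),
\end{aligned}
\end{equation}
where the subscripts of $X$ denote components. Since $X(0,\zeta)=0$, both $\partial_{T}P$ and $\partial_{T}Q$ are $O(\vartheta)$. So $P$ and $Q$ converge uniformly as $T \to \infty$. The limits are continuous, and are independent of $\xi$ and of $\eta$ respectively.

\emph{Step 2: higher derivatives in $v$.} Fix $v_{0} \in \mathbb{V}$. From now on, estimates are asserted for $(T,v)$ in a neighborhood of $(\infty,v_{0})$ which may depend on the order of the derivative.

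We claim that each derivative of $g$ of order at most $m$ is bounded on the points $(\lambda w(t), u_{0}(t))$, where $0 \leq \lambda \leq 1$ and $0 \leq t \leq T$. This needs an argument because balls need not be compact. It suffices to show that every sequence of such points with $(T,v) \to (\infty,v_{0})$ has a convergent subsequence. If $t$ or $T-t$ stays bounded, this follows from the convergence of $P$ or $Q$ and Gronwall's inequality. If both tend to $\infty$, it follows from the last estimate in (\ref{bvp_estimates}). This proves the claim.

Consequently, for $2 \leq k \leq m$ and each of our three pairs,
\begin{equation}\label{multilinear}
[D^{k}g(u)(U_{1},\dots,U_{k})]_{\omega} \leq C\|U_{1}\|_{\omega}\|U_{2}\|_{\sigma} \cdots \|U_{k}\|_{\sigma}.
\end{equation}
To see this, let the norms on the right be $1$, and split each $U_{i}$ into its $w$-part and its $V_{0}$-part. A term containing the $w$-part of $U_{1}$ is $O(\omega)$. A term containing the $V_{0}$-part of $U_{1}$ and the $w$-part of another $U_{i}$ is $O(\omega'\sigma)$. The remaining term occurs only in the Morse-Bott case, where $m = \infty$. It is also $O(\omega'\sigma)$, since $D^{k}_{u_{0}}g$ vanishes at $w=0$ and so is $O(|w|)$ by the claim. Now use $\sigma\omega' \leq 2\omega$.

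Differentiate (\ref{integral}) $n$ times in $v$, where $2 \leq n \leq m$. We find that $\partial_{v}^{n}u - G(Dg(u)\partial_{v}^{n}u)$ is a sum of terms $G(D^{k}g(u)(\partial_{v}^{n_{1}}u, \dots, \partial_{v}^{n_{k}}u))$ with $k \geq 2$ and $1 \leq n_{i} < n$. If one of the $n$ differentiations is in $\xi$, then it occurs in one argument of each term, and we take that argument as $U_{1}$ in (\ref{multilinear}). The same applies to $\eta$. By (\ref{contraction}) and induction, $\|\partial_{v}^{n}u\|_{\sigma}$, $\|\partial_{v}^{n-1}\partial_{\xi}u\|_{\omega_{\xi}}$ and $\|\partial_{v}^{n-1}\partial_{\eta}u\|_{\omega_{\eta}}$ are bounded.

\emph{Step 3: derivatives in $T$.} We claim the following for all derivatives in $(T,v)$ of order at most $m$. Those of $P$ and $Q$ are bounded. Those of $\mu$ are $O(\vartheta)$. Those of $P$ which involve $\xi$ or $T$, and those of $Q$ which involve $\eta$ or $T$, are $O(\vartheta)$.

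Step 2 proves this when there is no differentiation in $T$. Suppose it holds when there are at most $j$. Apply to (\ref{time}) a derivative of order at most $m-1$ containing $j$ differentiations in $T$. The corresponding derivatives of $X(\mu,\zeta)$ are $O(\vartheta)$, because each term of the chain rule either contains a derivative of $\mu$ or is a pure $\zeta$-derivative of $X$, which is $O(|\mu|)$. Each resulting term on the right of (\ref{time}) is thus a product of bounded factors, one of which is $O(\vartheta)$. This completes the induction.

Since $\partial_{\rho} = -T^{2}\partial_{T}$, a derivative of $P$ or $Q$ of order $n$ which involves $\rho$ is $O(T^{2n}\vartheta)$. So it tends to $0$, and the inequality of Definition \ref{tame} holds.

\emph{Step 4: limits of the derivatives in $v$.} It remains to show that $\partial_{v}^{n}P$ has a limit at $(\infty,v_{0})$ for $n \leq m$. The case of $Q$ is symmetric. For $n < m$ this follows from $\partial_{T}\partial_{v}^{n}P = O(\vartheta)$. So we may assume that $m$ is finite, and hence that $V_{0}=0$. Derivatives involving $\xi$ tend to $0$, so only $\partial_{\eta}^{m}P$ is left.

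Let $(T,v)$ and $(\tilde{T},\tilde{v})$ tend to $(\infty,v_{0})$, with $T \leq \tilde{T}$. Let $u$ and $\tilde{u}$ be the two solutions, and put $U_{n} = \partial_{\eta}^{n}u$ and $\tilde{U}_{n} = \partial_{\eta}^{n}\tilde{u}$. Write $o(1)$ for a quantity tending to $0$ uniformly on $[0,T]$. By Step 2,
\[
|U_{n}(t)| + |\tilde{U}_{n}(t)| \leq C(e^{-\alpha t} + \vartheta) \qquad (1 \leq n \leq m, \ 0 \leq t \leq T).
\]
Both $u$ and $\tilde{u}$ converge to the same flow line, uniformly on bounded intervals. So, for $k \leq m$, the difference $D^{k}g(u) - D^{k}g(\tilde{u})$ tends to $0$ uniformly on bounded intervals, and it is bounded on $[0,T]$. Therefore
\[
\big(D^{k}g(u) - D^{k}g(\tilde{u})\big)(\tilde{U}_{n_{1}}, \dots, \tilde{U}_{n_{k}}) = o(1) \qquad (1 \leq k \leq m).
\]
Assume that $U_{j} - \tilde{U}_{j} = o(1)$ for $1 \leq j < n$, and put $Y = U_{n} - \tilde{U}_{n}$. Subtracting the variational equations, we get
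\[
\dot{Y} = (A_{-}Y_{-}, -A_{+}Y_{+}) + Dg(u)Y + o(1), \qquad Y_{+}(0) = 0, \qquad Y_{-}(T) = o(1).
\]
As $V_{0}=0$, the operator $G$ has norm at most $1/(2\alpha)$ for the unweighted supremum norm. Hence $Y = G(Dg(u)Y) + o(1)$, and (\ref{small}) gives $Y = o(1)$. By induction this holds for $n=m$. At $t=0$, it is the Cauchy criterion for $\partial_{\eta}^{m}P$.

Finally, for $v=0$ we have $u \equiv 0$ and $\partial_{v}u = \ell$. Letting $T \to \infty$ gives the last assertion.
\end{proof}

We now put this in an invariant form. Define $\cF \subseteq M \times M \times [0,\infty)$ by
\begin{align*}
\cF = {} & \{ (x,y,\rho) \mid \rho > 0, \ y = \phi_{1/\rho}(x) \} \\
& \cup \{ (x,y,0) \mid x \in \cA(z) \text{ and } y \in \cD(z) \text{ for some critical point } z \}.
\end{align*}
It replaces the spaces $P_{c}$ and $Q_{c}^{\pm}$ of \cite{qin1}.

\begin{proposition}\label{flow_relation}
The sets $\cA(S)$ and $\cD(S)$ are $C^{m}$ submanifolds, and $\pi_{\pm}$ are $C^{m}$ submersions. The set $\cF$ is a tame submanifold of $M \times M \times [0,\infty)$. Its boundary is the disjoint union of the manifolds $\cA(S) \times_{S} \cD(S)$, each of which is open in $\partial\cF$.
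\end{proposition}
\begin{proof}
Let $z_{0} \in S$, and use the above chart. Letting $T \to \infty$ in the last estimate of (\ref{bvp_estimates}), we see that $P_{\infty}(\eta,\zeta) \in \cA(z)$ and $Q_{\infty}(\xi,\zeta) \in \cD(z)$ for $z = (0,0,\zeta)$. So $\Phi = (P,Q,\rho)$ maps $[0,\infty) \times \mathbb{V}$ into $\cF$. Put
\begin{equation}\label{O}
O = \{ u \mid |u| < \delta/2, \ |f(u) - f(z_{0})| < c/2 \}.
\end{equation}
Suppose $(x,y,\rho) \in \cF$ and $x,y \in O$. Then $f(x) - f(y) < c$. By (3) of Lemma \ref{bvp}, the segment, or the two half flow lines, joining $x$ to $y$ lie in $\mathbb{B}$. If $\rho > 0$, then $(x,y,\rho)$ is in the image of $\Phi$ by (2) of that lemma. If $\rho=0$, let $(0,0,\zeta)$ be the common limit. The data of the flow line of $x$ on $[0,T]$ tend to $(0,x_{+},\zeta)$, so $x = P_{\infty}(x_{+},\zeta)$. Similarly $y = Q_{\infty}(y_{-},\zeta)$. So $(x,y,0)$ is in the image of $\Phi$ too.

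Since $\eta = P_{+}$, $\xi = Q_{-}$ and $|\zeta| \leq |P| + |v|/7$, we have $|v| \leq 2\max(|P|,|Q|)$. Hence, near $(z_{0},z_{0},0)$, the set $\cF$ coincides with the image under $\Phi$ of an arbitrarily small neighborhood of $(0,0)$. By Lemma \ref{end_points} and (2) of Lemma \ref{cut}, it is a tame submanifold there. In the same way, taking $\xi=0$, we get $|(\eta,\zeta)| \leq 2|P_{\infty}(\eta,\zeta)|$. So $P_{\infty}$ parametrizes $\cA(S)$ as a submanifold near $z_{0}$, and $\pi_{+}$ is the coordinate $\zeta$. The same holds for $Q_{\infty}$ and $\cD(S)$.

The flow carries these conclusions to all points of $\cA(S)$ and $\cD(S)$. Suppose $x \in \cA(z_{0})$ and $y \in \cD(z_{0})$. For fixed $s > 0$, the map
\[
(x',y',1/T) \longmapsto \big(\phi_{s}(x'), \phi_{-s}(y'), 1/(T-2s)\big)
\]
is a tame isomorphism near $(x,y,0)$, and both it and its inverse preserve $\cF$. For large $s$ it sends $(x,y,0)$ as close to $(z_{0},z_{0},0)$ as we like. So $\cF$ is a tame submanifold near $(x,y,0)$, and the nearby boundary points also break in $S$. Where $\rho > 0$, the set $\cF$ is the graph of the flow.
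\end{proof}

\subsection{Proof of Theorem \ref{manifold}}
We shall use the following fact from linear algebra. If $F_{1}$ is surjective, then $(F_{1},F_{2})$ is surjective if and only if $F_{2}|_{\ker F_{1}}$ is. Thus conditions which are jointly transversal may be imposed in any order.

\begin{lemma}\label{strata_transversal}
(1). If $R$ is the tail of $I$ and the head of $J$, then $\pi_{+}: \cM_{I} \to R$ and $\pi_{-}: \cM_{J} \to R$ are transversal.

(2). For all $I$ and $J$, the maps $e: \cD_{I} \to M$ and $e: \cA_{J} \to M$ are transversal.
\end{lemma}
\begin{proof}
(1) is (2) of Definition \ref{transversality} for the concatenated sequence. For (2), let $R$ be the tail of $I$ and $R'$ the head of $J$. On $(\Gamma,x,x',\Gamma') \in \cM_{I} \times \cD(R) \times \cA(R') \times \cM_{J}$, impose the conditions
\[
\pi_{+}(\Gamma) = \pi_{-}(x), \qquad x = x', \qquad \pi_{+}(x') = \pi_{-}(\Gamma').
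\]
The first and third cut out $\cD_{I} \times \cA_{J}$ transversally, since $\pi_{\pm}$ are submersions on $\cD(R)$ and $\cA(R')$. So we must show that all three are jointly transversal. The second cuts out $\cM_{I} \times \cW(R,R') \times \cM_{J}$ transversally. On this manifold the other two are jointly transversal, by (2) of Definition \ref{transversality} if $R \neq R'$, and by (1) if $R = R'$.
\end{proof}

\begin{lemma}\label{charts}
For $\oD{S}$ and for $\oM{S,S'}$, the map $E_{\ba}$ is a bijection onto a tame submanifold $N_{\ba}$. It maps $\cD_{I} \cap U_{\ba}$ (respectively $\cM_{I} \cap U_{\ba}$) diffeomorphically onto an open subset of a stratum of $N_{\ba}$.
\end{lemma}
\begin{proof}
Consider $\oD{S}$ first. By concatenation, $E_{\ba}$ is a bijection onto the set $N_{\ba}$ defined by $x_{1} \in \cD(S)$ and
\[
x_{j} \in \Sigma_{j}, \qquad (x_{j},x_{j+1},\rho_{j}) \in \cF \qquad (1 \leq j \leq l),
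\]
where $\Sigma_{j}$ is the hypersurface of noncritical points in $f^{-1}(a_{j})$.

For given $I$, whether $\ba$ is a subdivision of $\Gamma \in \cD_{I}$ depends only on the open condition $f(e(\Gamma)) < a_{l}$. On $\cD_{I} \cap U_{\ba}$ the map $E_{\ba}$ is $C^{m}$ by the Implicit Function Theorem. It is an embedding, because each $\gamma_{i}$ is the flow line through one of the $x_{j}$, and $y = x_{l+1}$. Its image is open in the intersection of $N_{\ba}$ with an ambient stratum, by the last assertion of Proposition \ref{flow_relation}. So the second statement follows from the first.

We prove the first statement by induction on $l$. For $l=0$, we have $N_{\ba} = \cD(S)$. For $l > 0$, put $\ba' = (a_{1},\dots,a_{l-1})$, and let $e: N_{\ba'} \to M$ be the last point. The strata of $N_{\ba'}$ are made of open subsets of the $\cD_{I}$. The flow acts locally on the last factor of $\cD_{I}$, so the image of $de$ on each stratum contains $X$. Thus $Z = e^{-1}(\Sigma_{l})$ is a tame submanifold. Now $N_{\ba}$ is the preimage of $\cF$ under the tame map
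\[
Z \times M \times [0,\infty) \longrightarrow M \times M \times [0,\infty), \qquad (n,y,\rho) \longmapsto (e(n),y,\rho).
\]
By (1) of Lemma \ref{cut}, it suffices to check that $e$, on each stratum of $Z$, is transversal to the first projection on each stratum of $\cF$. On the interior of $\cF$ this projection is a submersion. On $\cA(R) \times_{R} \cD(R)$ it is a submersion onto $\cA(R)$. By Lemma \ref{strata_transversal}, $e|_{\cD_{I}}$ is transversal to $\cA(R)$. This remains true on $Z \cap \cD_{I}$, because the missing direction $X$ is tangent to $\cA(R)$. This completes the induction.

For $\oM{S,S'}$, the image of $E_{\ba}$ is the preimage of the submanifold $\cA(S') \cap f^{-1}(a_{l+1})$ under $e: N_{(a_{1},\dots,a_{l})} \to M$. On each stratum, $e$ is transversal to $\cA(S')$ and the image of $de$ contains $X$. So Lemma \ref{cut} applies again. The statement on $\cM_{I}$ is proved as above.
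\end{proof}

\begin{lemma}\label{compatibility}
Let $\ba$ and $\bb$ be subdivisions of $\Gamma_{0}$. Then $E_{\bb} \circ E_{\ba}^{-1}$ is defined and tame on a neighborhood of $E_{\ba}(\Gamma_{0})$ in $N_{\ba}$.
\end{lemma}
\begin{proof}
We can pass from $\ba$ to $\ba \cup \bb$, and then to $\bb$, through subdivisions of $\Gamma_{0}$, inserting or deleting one level $b$ at a time. So consider one such step, and put $x = \Gamma(b)$.

Suppose $x$ lies between $x_{j}$ and $x_{j+1}$, and divides $T_{j}$ as $T' + T''$. Since $\Gamma_{0}$ has at most one break there, one of $T'$ and $T''$ is finite at $\Gamma_{0}$. Suppose $T'$ is. Near $\Gamma_{0}$, the equation $f(\phi_{s}(x_{j})) = b$ defines a positive $C^{m}$ function $s(x_{j})$, and insertion is given by
\[
x = \phi_{s(x_{j})}(x_{j}), \qquad T' = s(x_{j}), \qquad T'' = T_{j} - s(x_{j}).
\]
In the other direction, $T'$ remains finite near $\Gamma_{0}$. So $b$ may be deleted, and $T_{j} = T' + T''$. Both maps are tame by Definition \ref{tame}. If $T''$ is the finite one, flow backward from $x_{j+1}$ instead.

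Suppose $x$ precedes $x_{1}$. Then the time from $x$ to $x_{1}$ is finite near $\Gamma_{0}$. Both $x$ and this time are $C^{m}$ functions of $x_{1}$, and deletion forgets them. The case in which $x$ follows $x_{l+1}$, for $\oM{S,S'}$, is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
By Lemmas \ref{charts} and \ref{compatibility}, the maps $E_{\ba}$ define a topology and a tame atlas on $\oD{S}$ and on $\oM{S,S'}$. Replacing $f$ by $-f$ gives the same for $\oA{S'}$. The maps $e = x_{l+1}$ and $\pi_{-} = \pi_{-}(x_{1})$ are tame, and so is $\pi_{+}$. If $b$ is an intermediate level and $\Gamma_{0}(b)$ is not critical, then $b$ can be added to any subdivision of $\Gamma_{0}$. So $\Gamma \mapsto \Gamma(b)$ is defined and continuous near $\Gamma_{0}$. Two distinct elements are separated by $e$ or by one of these maps, so the topology is Hausdorff. By Lemmas \ref{strata_transversal} and \ref{cut}, $\oW{S,S'}$ is a tame submanifold of $\oD{S} \times \oA{S'}$. This proves (2) and (3), and (3) implies uniqueness.

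(1). The vanishing coordinates $\rho_{j}$ correspond to the breaks. Label a point of the $1$-stratum by the component containing its break and, for $\oW{S,S'}$, also by the factor in which it occurs. The label is locally constant. The $k$ local faces at a point of the $k$-stratum have $k$ different labels, so they lie in different components of the $1$-stratum.

(4). Transversality of the fiber products follows from Lemma \ref{strata_transversal}, by imposing the conditions in a different order. Let $F$ be the set of elements of $\oD{S}$ with a break in $R$. Elements near $\Gamma_{0}$ break only in components in which $\Gamma_{0}$ breaks, so $F$ is closed. Suppose $\Gamma_{0} \in F$ has this break between $x_{j}$ and $x_{j+1}$. Then $F$ is given by $\rho_{j} = 0$ near $\Gamma_{0}$. The sequences $(a_{1},\dots,a_{j})$ and $(a_{j+1},\dots,a_{l})$ are subdivisions of the two pieces of $\Gamma_{0}$. In the coordinates (\ref{E_a}), concatenation juxtaposes the two lists and inserts $\rho_{j}=0$. So it is a tame bijection onto $F$ with a tame inverse. The same argument applies to $\oM{S,S'}$ and $\oA{S'}$. Taking fiber products over $M$ gives the two maps into $\oW{S,S'}$.
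\end{proof}

Corollary \ref{a_corners} follows by an interpolation argument given in the Appendix.

\subsection{Proof of Example \ref{flat}}
\begin{proof}
The flow is a product, and it satisfies transversality. On the square $(0,\pi)^{2}$ put $\tau_{i} = \tan(\theta_{i}/2)$. Then $\dot{\tau}_{1} = \tau_{1}$ and $\dot{\tau}_{2} = \sqrt{2}\tau_{2}$. The flow lines are $\tau_{2} = \kappa\tau_{1}^{\sqrt{2}}$ with $0 < \kappa < \infty$, and they break at $r = (0,\pi)$ as $\kappa \to \infty$. Let $\xi$ be the value of $\tau_{1}$ at the chosen level just above $r$, and let $\eta$ be the value of $1/\tau_{2}$ at the chosen level just below $r$. As $\kappa \to \infty$, both $\kappa\xi^{\sqrt{2}}$ and $\kappa\eta$ have finite positive limits. Hence so does $\eta/\xi^{\sqrt{2}}$.

If $E$ is smooth, then $\xi$ and $\eta$ are smooth functions of a boundary coordinate. If one of them vanished to finite order, then so would the other, and the ratio of the orders would be $\sqrt{2}$. This is impossible, so both vanish to infinite order. Near this boundary point, each component of $E$ is a smooth function of $\xi$ or of $\eta$.
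\end{proof}

%--------------------------------------------------------------------
\section{Compactness}
In this section $(M,f)$ is a CF pair.

\begin{lemma}\label{link}
Suppose $[b,a]$ contains at most one critical value. Let $(x_{n},y_{n},1/T_{n}) \in \cF$, with $f(x_{n}), f(y_{n}) \in [b,a]$ and $x_{n} \to x$. Then, along a subsequence, $y_{n} \to y$ and $T_{n} \to T \in [0,\infty]$. Moreover, either $T=0$ and $y=x$, or $(x,y,1/T) \in \cF$.
\end{lemma}
\begin{proof}
The critical values are discrete, and the interior of $\cF$ is dense. Enlarging $[b,a]$ slightly, we may therefore assume that $b$ is regular and all $T_{n}$ are finite. We may also assume $T_{n} \to T$. For $t < T$ we have $f(\phi_{t}(x)) \geq b$ as long as $\phi_{t}(x)$ is defined. If $T$ is finite, it follows that $\phi_{T}(x)$ exists, and $y_{n} \to \phi_{T}(x)$.

Suppose $T = \infty$. Then the flow line of $x$ has a critical cluster point $z_{0}$, and $f(z_{0})$ is the critical value in $[b,a]$. Use the chart of Subsection \ref{subsection_local} at $z_{0}$. Choose $s$ with $\phi_{s}(x) \in O$ (see (\ref{O})). Let $t_{n}$ be the largest $t \leq T_{n}-s$ such that the flow line of $x_{n}$ stays in $\mathbb{B}$ during $[s,s+t]$. By (3) of Lemma \ref{bvp}, the forward flow line of $\phi_{s}(x)$ never reaches $\partial\mathbb{B}$. So $t_{n} \to \infty$.

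The data $v_{n} = (\xi_{n},\eta_{n},\zeta_{n})$ of these segments satisfy $|v_{n}| \leq \delta$. The $\eta_{n}$ converge because the $x_{n}$ do, and $V_{-} \times V_{0}$ is finite dimensional. So we may assume $v_{n} \to (\xi,\eta,\zeta)$. Put $z = (0,0,\zeta)$. By Lemmas \ref{bvp} and \ref{end_points}, $\phi_{s}(x) = P_{\infty}(\eta,\zeta) \in \cA(z)$, and
\[
y'_{n} = \phi_{s+t_{n}}(x_{n}) \longrightarrow y' = Q_{\infty}(\xi,\zeta) \in \cD(z).
\]
If $y_{n} = y'_{n}$ for infinitely many $n$, we are done. Otherwise $|w| = \delta$ at $y'_{n}$ for large $n$, so $y'$ is not critical and $f(y') < f(z_{0})$. There is no critical value in $[b,f(z_{0}))$, so $f(\phi_{t_{*}}(y')) < b$ for some $t_{*} \geq 0$. Thus $T_{n}-s-t_{n} \leq t_{*}$ for large $n$. A subsequence of $y_{n}$ therefore converges to a point on the flow line of $y'$, which lies in $\cD(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compactness}]
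Let $\Gamma_{n}$ be a sequence in one of the three spaces. For $\oD{S}$ assume that $f(e(\Gamma_{n}))$ is bounded. For $\oD{S}$ and $\oW{S,S'}$, pass to a subsequence such that $f(e(\Gamma_{n})) \to \lambda$. Consider the finite set formed by the critical values in the relevant interval, $[\lambda,f(S)]$ or $[f(S'),f(S)]$, together with $\lambda$ when it is defined. Choose a regular value between any two consecutive members. For large $n$, these values give a fixed subdivision of $\Gamma_{n}$, or of each of its two factors.

So $\Gamma_{n}$ is described by a chain of points in which consecutive points, together with the reciprocal of the time between them, form an element of $\cF$. Add $\pi_{-}(\Gamma_{n})$ at the beginning of the chain and, except for $\oD{S}$, add $\pi_{+}(\Gamma_{n})$ at the end. The new links have infinite time. Since $S$ is compact, we may assume that $\pi_{-}(\Gamma_{n})$ converges. Apply Lemma \ref{link} to the links one after another. No limiting time is $0$, because each link either has infinite time or joins two different limiting levels. The limit of the first link shows that the next point is in $\cD(S)$. Similarly, the limit of the last added link shows that the preceding point is in $\cA(S')$. So the limit chain describes an element with the same subdivision, and a subsequence of $\Gamma_{n}$ converges to it by (3) of Theorem \ref{manifold}.

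This proves sequential compactness. It implies compactness, because $\oM{S,S'}$, and the preimage under $f \circ e$ of a small compact interval about any $\lambda$, admit a single subdivision and so are metrizable.
\end{proof}

The following consequence is needed for Theorem \ref{CW}.

\begin{lemma}\label{attraction}
Suppose $f$ is bounded below, and let $U$ be a neighborhood of $K^{a} = \bigcup_{f(S) \leq a} \cD(S)$ in $M^{a}$. Then $\phi_{T}(M^{a}) \subseteq U$ for all large $T$.
\end{lemma}
\begin{proof}
Let $x_{n} \in M^{a}$ and $T_{n} \to \infty$. It suffices to show that $\phi_{T_{n}}(x_{n})$ has a cluster point in $K^{a}$. Since $\int_{0}^{T_{n}} \|X(\phi_{t}(x_{n}))\|^{2}dt \leq a - \inf f$, there are $t_{n} \in [0,T_{n})$ with $\|X(\phi_{t_{n}}(x_{n}))\| \to 0$. By Condition (C), we may assume that $\phi_{t_{n}}(x_{n})$ converges to a critical point, which lies in $K^{a}$. Cut the flow line of $x_{n}$ on $[t_{n},T_{n}]$ at fixed regular levels separating the critical values. Pass to a subsequence for which the same levels are crossed, and apply Lemma \ref{link} to the pieces in turn. A limiting piece which starts in $K^{a}$ also ends in $K^{a}$.
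\end{proof}

%--------------------------------------------------------------------
\section{Orientation}\label{section_orientation}

\subsection{Definition of Orientations}
The orientation of $T_{q}\cD(q)$ orients the normal bundle $\nu_{q}$ of $\cA(q)$. Orient $\cW(p,q)$ and $\cM(p,q)$ by
\[
T\cD(p) = T\cW(p,q) \oplus \nu_{q}, \qquad T\cW(p,q) = \R X \oplus T\cM(p,q) \quad (p \neq q).
\]
In particular, $\cW(p,p)$ is a positive point. The compactified spaces are oriented by their interiors. Boundaries are oriented by putting the outward normal first. Below, a positive chart of a $0$-dimensional manifold is to be read as its sign.

\subsection{Proof of Theorem \ref{orientation}}
\begin{proof}
(2). Since $\cD(r)$ is connected, it suffices to compare the orientations at $(\gamma,r) \in \cM(p,r) \times \cD(r)$. Use a subdivision with one level, so that $E_{\ba} = (x_{1},y,1/T)$. Near $\gamma(a_{1})$, extend a positive chart of $\cM(p,r) \subseteq f^{-1}(a_{1})$ to a $C^{m}$ map $\lambda$ on $M$. Near $r$, choose a $C^{m}$ submersion $\nu$ to $\R^{\ind(r)}$ which has zero set $\cA(r)$ and restricts to a positive chart of $\cD(r)$. Then $(1/T,\lambda(x_{1}),\nu(y))$ is a chart of $\oD{p}$ near $(\gamma,r)$. The vector $\partial_{T}$ points outward, and $(\lambda,\nu)$ gives the product orientation.

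At an interior point with $\nu=0$, we have $y = \phi_{T}(x_{1}) \in \cW(p,r)$. There $\partial_{T} = X$, the vectors $\partial_{\lambda}$ give a positive basis of $T\cM(p,r)$, and the vectors $\partial_{\nu}$ give a positive basis of $\nu_{r}$. So $(T,\lambda,\nu)$ is positive on $\cD(p)$. This proves (2).

(1). The corner $\cM(p,r) \times \cM(r,q) \times \cD(q)$ of $\oD{p}$ lies in the two faces $\oM{p,r} \times \oD{r}$ and $\oM{p,q} \times \oD{q}$. By (2), both have the product orientation. Two faces always induce opposite orientations on their common corner. By (2) for $\oD{r}$, the first induces $(-1)^{\dim\cM(p,r)}$ times the product orientation. So the second induces $(-1)^{\dim\cM(p,r)+1}$ times the product orientation. Since $\dim\cM(p,r)+1 = \ind(p)-\ind(r)$, this proves (1).

(3). Suppose $p \succ r \succ q$, and put $\varepsilon = (-1)^{\ind(p)-\ind(r)}$. Near the face $\cM(p,r) \times \cM(r,q)$, use a chart $(1/T,\lambda(x_{1}),\lambda'(x_{2}))$ of $\oM{p,q}$, where $\lambda$ and $\lambda'$ extend positive charts of the factors. By (1), $(T,\lambda,\lambda')$ has sign $\varepsilon$. Let $s$ be the signed time to the marked point $e(\Gamma)$, measured from $x_{1}$ near $\cW(p,r) \times \cM(r,q)$ and from $x_{2}$ near $\cM(p,r) \times \cW(r,q)$. Adding $s$ gives a chart of $\oW{p,q}$ in which $\partial_{s} = X$. So $(s,T,\lambda,\lambda')$ has sign $\varepsilon$. The outward normal followed by the product orientation is $(T,s,\lambda,\lambda')$ in the first case and $(T,\lambda,s,\lambda')$ in the second. Their signs are $-\varepsilon$ and $\varepsilon^{2} = 1$.

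Finally, near $\cW(p,p) \times \cM(p,q)$ the outward direction is $-X$, and near $\cM(p,q) \times \cW(q,q)$ it is $X$. This gives the signs $-1$ and $+1$.
\end{proof}

%--------------------------------------------------------------------
\section{CW Structure}

\subsection{Proof of Theorem \ref{disk}}
As in \cite{qin1}, where the idea is attributed to Milnor, we use a motion transversal to all faces. The new point is that the total travel time is automatically monotone along it, so no normal form for $f \circ e$ is needed.

\begin{proof}
Put $N = \oD{S}$. It is finite dimensional, and compact by Theorem \ref{compactness}. If the index is $0$, then $N = S$. So assume that the index is positive.

Firstly, there is a compact neighborhood $B$ of $S$ in $\cD(S)$, diffeomorphic to the disk bundle, such that $X$ points strictly outward along $\partial B$. In the Morse case, take the image under $Q_{\infty}$ of a small ball. Indeed, $\xi = u_{-}$ is a coordinate on $\cD(p)$ near $p$, and $X(|\xi|^{2}) = 2\langle A_{-}\xi,\xi \rangle + o(|\xi|^{2})$. In the Morse-Bott case, $f|_{\cD(S)}$ has a nondegenerate maximum along $S$. By the Morse-Bott Lemma \cite{banyaga_hurtubise}, we may take a tubular neighborhood bounded by a level set of $f$.

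Every nonconstant flow line in $\cD(S)$ starts in $B$. It leaves $B$, since otherwise it would have a critical cluster point in $\cD(S) - S$, and it cannot return. So the flow gives a diffeomorphism $\R \times \partial B \to \cD(S) - S$. Let $\tau$ be the $\R$-coordinate, and put $\tau = -\infty$ on $S$ and $\tau = +\infty$ on $\partial N$. For each real $L$, the set $\{\tau \leq L\} = \phi_{L}(B)$ is diffeomorphic to the disk bundle.

Near a point of $\partial^{k}N$, use a subdivision with $l=k$. Then $\tau = \tau(x_{1}) + T_{1} + \cdots + T_{k}$. So, in any chart centered at that point,
\begin{equation}\label{tau}
\tau = \sum_{i=1}^{k} \frac{1}{\rho_{i}} + h, \qquad h \in C^{m}.
\end{equation}
In particular, $\tau$ is continuous. As $N$ is compact, the sets $\{\tau \geq L\}$ form a neighborhood basis of $\partial N$.

Secondly, we construct a collar. Since $m$ may be $1$, we compose local flows instead of adding vector fields. Choose finitely many charts and nonnegative functions $\chi_{j}$, each smooth and compactly supported in its own chart, such that the sets $\{\chi_{j} > 0\}$ cover $\partial N$. The field $\chi_{j}\sum_{i}\partial/\partial\rho_{i}$ is smooth in the $j$th chart and generates maps $\psi^{j}_{s}: N \to N$ for $s \geq 0$. Let $\Psi_{s}$ be the composition of all the $\psi^{j}_{s}$. Then $\Psi$ is $C^{m}$ and $\Psi_{0}$ is the identity. The velocity at $s=0$ is the sum of the fields. So, at $b_{0} \in \partial N$, it has a positive $\rho_{i}$-component for every coordinate $\rho_{i}$ which vanishes at $b_{0}$.

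In a chart centered at $b_{0}$, extend $\Psi$ by reflection to a $C^{1}$ map on a Euclidean neighborhood of $(0,b_{0})$, with $\Psi_{0}$ still the identity. Near $(0,b_{0})$, each $\rho_{i}(\Psi_{s}^{-1}(n))$ has $s$-derivative less than a negative constant. Hence, for $n \in N$ near $b_{0}$, the function $\min_{i}\rho_{i}(\Psi_{s}^{-1}(n))$ has exactly one small zero $s \geq 0$, and this zero tends to $0$ as $n \to b_{0}$. So the map $(b,s) \mapsto \Psi_{s}(b)$ on $\partial N \times [0,\infty)$ is injective near $(b_{0},0)$, and maps neighborhoods of $(b_{0},0)$ onto neighborhoods of $b_{0}$. By compactness, for small $s_{0}$ it embeds $\partial N \times [0,s_{0}]$, and the image of $\partial N \times [0,s_{0})$ is open.

Finally, by (\ref{tau}), after shrinking $s_{0}$ we have
\[
\frac{d}{ds}\tau(\Psi_{s}(b)) = -\sum_{i}\frac{1}{\rho_{i}^{2}}\frac{d\rho_{i}}{ds} + O(1) < 0 \qquad (0 < s \leq s_{0}).
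\]
So, for large $L$, there is a continuous function $s_{L}: \partial N \to (0,s_{0})$ such that
\[
\{\tau > L\} = \{ \Psi_{s}(b) \mid b \in \partial N, \ 0 \leq s < s_{L}(b) \}.
\]
This is an open collar whose complement is $\phi_{L}(B)$. Map $[0,s_{0}]$ affinely onto $[s_{L}(b),s_{0}]$ on each collar line, and use the identity elsewhere. This is a homeomorphism from $(N,\partial N)$ onto $(\phi_{L}(B),\phi_{L}(\partial B))$.
\end{proof}

\subsection{Proof of Theorem \ref{CW}}
\begin{proof}
(1). The space $K^{a}$ is Hausdorff and is a finite disjoint union of the $\cD(p)$. By Theorem \ref{disk}, $\oD{p}$ is a closed disk. The $C^{m}$ map $e$ sends its interior homeomorphically onto $\cD(p)$. By transversality, it sends the boundary into cells of $K^{a}$ of lower dimension. This proves (1).

(2). Let $\ind(q) = \ind(p)-1$. The coefficient of $[\oD{q}]$ is the degree of $e|_{\partial\oD{p}}$ over the open cell $\cD(q)$. The preimage of this cell is $\cM(p,q) \times \cD(q)$, and $\cM(p,q) = \oM{p,q}$ is finite. Each $\{\gamma\} \times \cD(q)$ is mapped homeomorphically onto $\cD(q)$. By (2) of Theorem \ref{orientation}, its degree is the sign of $\gamma$.

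(3). The finite complex $K^{a}$ is a compact ANR, and the metrizable manifold with boundary $M^{a}$ is an ANR \cite{palais2}. We use the following facts. A closed ANR in an ANR is a cofibration, and it has a neighborhood $U$ with a retraction $\varrho$ which is homotopic in the ambient space to the inclusion of $U$ (see \cite[chap.\ IV]{hu}). An inclusion which is a cofibration and a homotopy equivalence is that of a strong deformation retract \cite[cor.\ 0.20]{hatcher}.

Let $i: K^{a} \to M^{a}$ be the inclusion. By Lemma \ref{attraction}, $\phi_{T}(M^{a}) \subseteq U$ for some $T$. Then $i \varrho \phi_{T} \simeq \phi_{T} \simeq \mathrm{Id}$ on $M^{a}$. Since $K^{a}$ is invariant, $\varrho \phi_{T} i = \phi_{T} \simeq \mathrm{Id}$ on $K^{a}$. So $i$ is a homotopy equivalence, and $K^{a}$ is a strong deformation retract of $M^{a}$.

Every compact subset of $M$ lies in some $M^{a}$, and every compact subset of the CW complex $\bigcup_{a} K^{a}$ lies in some $K^{a}$. So $\bigcup_{a} K^{a} \to M$ is a weak homotopy equivalence. Since $M$ is an ANR, it is a homotopy equivalence \cite{palais2}.
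\end{proof}

%--------------------------------------------------------------------
\section*{Appendix}
We first check that tame maps compose. It suffices to show that $h'(\rho',y')$ is a tame function of $(\rho,y)$ when $h'$ is a tame function and $(\rho,y) \mapsto (\rho',y')$ is a tame map. Expand $\partial h'/\partial\rho_{i}$ by the chain rule. If $1/\rho'_{j} = 1/\rho_{i} + h$, then $\partial h'/\partial\rho'_{j} = O(e^{-\beta/\rho'_{j}}) = O(e^{-\beta/\rho_{i}})$. If $1/\rho'_{j} = 1/\rho_{k} + h$ with $k \neq i$, then $\partial\rho'_{j}/\partial\rho_{i} = -(\rho'_{j})^{2}\,\partial h/\partial\rho_{i}$ has such a bound. Each remaining term contains the $\rho_{i}$-derivative of a tame function.

\begin{proof}[Proof of Lemma \ref{cut}]
Suppose $h$ is tame and $\partial_{y}h(0,0)$ is invertible. By the Inverse Function Theorem with parameters, $(\rho,y) \mapsto (\rho,h(\rho,y))$ has a local $C^{m}$ inverse. The $\rho_{i}$-derivative of its second component is $-(\partial_{y}h)^{-1}\partial_{\rho_{i}}h$, so the inverse is tame. Both statements follow from this.

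(1). Choose a chart $(\rho,y)$ of $N$ centered at the given point, and write $L'$ locally as $y_{2}=0$. Then $h_{2} = y_{2} \circ F$ is tame and $\partial_{y}h_{2}(0,0)$ is surjective. Let $h_{1}$ be the orthogonal projection onto its kernel. Then $(\rho,h_{1},h_{2})$ is a chart, in which $F^{-1}(L')$ is given by $h_{2}=0$.

(2). Apply the above to $h(\rho,y) + y_{2}$, where $y_{2}$ runs over the orthogonal complement of the range of $\partial_{y}h(0,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{a_corners}]
The spaces are finite dimensional. The relation $1/\rho'_{j} = 1/\rho_{i} + h_{j}$ reads $t'_{j} = t_{i}e^{-h_{j}}$. So we only need to prove the estimates for a smooth tame function $h$.

Put $F = \partial h/\partial\rho_{i}$, so that locally $|F| \leq Ce^{-2\beta/\rho_{i}}$ for some $\beta > 0$. On a cube of side $d$ we have the standard interpolation inequality
\[
\sup|D^{n}F| \leq C_{n}\big( d^{-n}\sup|F| + d^{n}\sup|D^{2n}F| \big).
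\]
Given a point with small $\rho_{i} > 0$ and $n \geq 1$, apply it to the cube of side $d = e^{-\beta/(n\rho_{i})}$ whose lowest vertex is that point. Since $d \leq \rho_{i}^{2}$ for small $\rho_{i}$, the function $1/\rho_{i}$ varies by at most $1$ on the cube. We obtain $D^{n}F = O(e^{-\beta/\rho_{i}}) = O(t_{i}^{\beta})$.

Now $t_{j}\partial_{t_{j}} = \rho_{j}^{2}\partial_{\rho_{j}}$. So each iterated derivative of $h$ in the statement is smooth in $(\rho,y)$, and its $\rho_{i}$-derivative is a combination of derivatives of $F$ with smooth coefficients. Integrating in $\rho_{i}$ completes the proof.
\end{proof}

%--------------------------------------------------------------------
\end{document}
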